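# Optical threshold of a two-dimensional electron gas at even-denominator filling fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The emission spectrum of an electron gas at filling fractions $\nu=\frac1{2m}$ is calculated in the composite fermion picture, including the Chern–Simons field and the recoil of the valence-band hole. The small parameter is the ratio of the magnetic length $l_0$ to the electron-hole plane separation $d$. The Fermi-edge enhancement of mean-field theory is found to be replaced by a power-law zero, $I\propto\varepsilon^{\alpha-1}$, with $\alpha=(4\ln2/\pi)\sqrt m\,d/l_0+O(1)$. This is smaller by a factor $2m$ than the exponent given by the random phase approximation (RPA). The rest of the line is expressed, within the RPA, in terms of the tunnelling spectrum. Recoil leaves the exponents unchanged over an exponentially wide range of energies.

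## I. Introduction

Electrons at filling factor $\nu=\frac1{2m}$ form a Fermi sea of composite fermions (CFs) coupled to a Chern–Simons gauge field [1,2]. Leonard, Johnson, Nicopoulos and Rodriguez [3] calculated its optical spectra using mean-field CFs, a constant CF-hole matrix element and a phenomenological hole linewidth. They obtained a line whose width is the CF Fermi energy, with a Fermi-edge enhancement which makes its asymmetry depend on $d$. They left two questions open: the effect of the gauge field, and the dressing of a mobile hole by the CFs.

Later studies of luminescence have relied largely on diagonalizing small systems [4,5], which cannot resolve a threshold law. Gauge fluctuations have been included in the related problem of suddenly adding a *net charge*. They produce the tunnelling pseudogap $e^{-\omega_0/\varepsilon}$ [6–8], and an orthogonality catastrophe when a nearby quantum dot is charged [9]. These calculations are Gaussian in the gauge field. Recombination differs from them in that it is neutral and involves a mobile particle.

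The aim of this paper is to address both questions of Ref. [3] for $d\gg l_0$. The main result is that the intensity at an energy $\varepsilon$ below the emission threshold is

$$I(\varepsilon)\propto\varepsilon^{\alpha-1},\qquad \alpha=\frac{4\ln2}{\pi}\,\sqrt m\,\frac{d}{l_0}+O(1),\tag{1}$$

up to logarithmic factors. The leading term is independent of the CF mass, the hole mass and the dielectric constant. It lies beyond the Gaussian approximation, because it depends on the CF phase shifts being defined only modulo $\pi$. The method combines the theory of the X-ray edge [10–12] with the observation of Halperin, Lee and Read (HLR) that a screening cloud carries flux [1]. The treatment of a change of flux as a twist in each angular momentum channel follows Lee's work on spin liquids [13].

The model consists of spin-polarized electrons and one hole on parallel planes, in their lowest Landau levels at zero temperature. The results are derived within the HLR theory, not proved from the microscopic Hamiltonian. The assumptions are:

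1. The electron liquid is compressible, with $2m$ flux quanta tied to each electron.
2. At low energy, scattering by a static object is described by Fermi-surface phase shifts. For Coulomb forces the remaining gauge interaction is marginally irrelevant and does not alter the small-angle response [14–16]. We omit the logarithmic factors which it produces.
3. An amplitude allowed by all conservation laws does not vanish accidentally.

Without the third assumption, Eq. (1) is still a lower bound on the exponent.

Section II obtains the phase shifts. Section III defines the spectrum (III.A) and derives the threshold exponent (III.B), the RPA lineshape (III.C) and the effect of recoil (III.D). Half filling is discussed in Sec. IV, and Sec. V concludes.

## II. Single Particle Properties

### A. Composite Fermions

We set $\hbar=1$ and $\phi=2m$. The Fermi wave vector satisfies $k_f^2l_0^2=2/\phi$, and the interaction is $V(q)=2\pi e^2/\kappa q$. An excess density $n$ produces an effective field $2\pi\phi n$ opposite to the applied field. The expansion parameter is

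$$\mu=\frac1{k_fd}\ll1,$$

with $m$ held fixed.

For $q\ll k_f$ and $\omega\ll v_fq$, the transverse CF conductivity is $k_f/2\pi q$ and the Hall resistivity is $2\pi\phi$. The longitudinal electron conductivity is therefore $\sigma(q)=q/2\pi\phi^2k_f$. The density response at imaginary frequency is [1]

$$\chi(q,i\omega)^{-1}=V(q)+u+\frac{|\omega|}{q^2\sigma(q)},\tag{2}$$

where $u=O(e^2l_0/\kappa)$ is the inverse compressibility.

A density wave thus relaxes at the rate $q^2\sigma V=Dq^2$, with $D=e^2/\kappa\phi^2k_f$. It is convenient to define

$$g=\frac{\phi^2k_fd}{\pi},\qquad E_d=\frac{e^2}{\kappa d},\qquad \Lambda=\frac D{d^2}=\frac{E_d}{\pi g}.\tag{3}$$

### B. Hole States

The hole is described by its guiding centre $\mathbf R$, or by operators $[a,a^\dagger]=1$ with $\mathbf R^2=l_0^2(2a^\dagger a+1)$. We orient the axes so that electron orbitals have positive angular momentum. Then $a^\dagger$ lowers the angular momentum of the hole by one.

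The hole attracts electrons through the potential $V(q)e^{-qd}$. By Eq. (2) it induces the density $e^{-qd}[1+O(ql_0)]$, or in real space

$$n(r)=\frac{d}{2\pi(r^2+d^2)^{3/2}}.\tag{4}$$

This cloud contains one electron. Its density relative to that of the liquid is $O(\mu^2)$, which justifies linear screening.

Delocalizing the hole does not remove the cloud. The hole has no kinetic energy, and it drifts around the potential well of the cloud at a frequency of order $E_dl_0^2/d^2\sim\mu\Lambda$. The cloud relaxes at the faster rate $\Lambda$ and so follows it. We hold the hole at the origin until Sec. III.D.

### C. Phase Shifts

A CF with angular momentum $j$ has impact parameter $y=j/k_f$. The flux of the cloud deflects it through an angle $O(\mu)$. Hence $2\delta(y)$ is the Aharonov–Bohm phase along a straight line.

The phases on two neighbouring lines differ by the flux between them, so that

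$$\frac{d\delta}{dy}=-\pi\phi\int_{-\infty}^\infty dx\;n\big(\sqrt{x^2+y^2}\big)=-\frac{\phi d}{y^2+d^2}.$$

The vector potential is azimuthal, which gives $\delta(0)=0$. Therefore

$$v_j\equiv-\frac{\delta_j}{\pi}=\frac\phi\pi\arctan\frac{j}{k_fd}.\tag{5}$$

At large $|j|$ we have $v_j\to\pm m$. These are integers, so distant CFs are not scattered.

Equation (5) omits the bending of the trajectory, the $O(ql_0)$ term in the cloud, and the scalar potential which holds the extra CF density. This potential is of order $n/m^*_{CF}$, and gives a phase shift of order $nd/k_f$. Each of the three corrections to $v_j$ is $O(\mu)$ for $|y|\lesssim d$, and falls at least as fast as $1/|j|$ further out.

The scalar attraction, which is the coupling retained in Ref. [3], is thus a small effect. The flux gives phase shifts of order unity in about $k_fd$ channels.

## III. Optical Response

### A. Emission Spectrum

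The recombination operator is $\mathcal L=\int d^2r\,\psi_e(\mathbf r)\psi_h(\mathbf r)$. Let $|i\rangle$ be the ground state with the hole, and let $E_0$ be the ground state energy of the final Hamiltonian $H$. A final state with excitation energy $\varepsilon$ corresponds to a photon of energy $\omega_{th}-\varepsilon$. The normalized spectrum is defined by

$$C_d(\tau)=\frac{\langle i|\mathcal L^\dagger e^{-\tau(H-E_0)}\mathcal L|i\rangle}{\langle i|\mathcal L^\dagger\mathcal L|i\rangle}=\int_0^\infty d\varepsilon\,I_d(\varepsilon)\,e^{-\varepsilon\tau}.\tag{6}$$

A decay $C_d\propto\tau^{-\alpha}$ corresponds to $I_d\propto\varepsilon^{\alpha-1}$.

At $d=\infty$ the initial state factorizes, and $\mathcal L$ removes an electron from a single orbital. All orbitals are equivalent under magnetic translations. Hence $I_\infty$ is exactly the electron-removal spectrum measured in tunnelling.

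### B. Threshold Exponent

#### 1. The allowed exponents

For $\Lambda\tau\gg1$ the problem is that of suddenly removing the scatterer (5). We use the standard solution [10–12], which applies to an interacting Fermi liquid when the quasiparticle phase shifts are used [17].

The incoming and outgoing waves in channel $j$ form one chiral fermion $\psi_j\propto e^{i\vartheta_j}$. The operator $e^{ib\vartheta_j}$ has a correlation function proportional to $\tau^{-b^2}$. Removing the phase shift while adding an integer number $N_j$ of fermions corresponds to $b=v_j-N_j$. A local transition operator is a sum of products of such factors, together with derivative terms which decay faster. Different sets $N=\{N_j\}$ are orthogonal, and so

$$C_d(\tau)\simeq\sum_NA_N\,(\Lambda\tau)^{-\alpha[N]},\qquad \alpha[N]=\sum_j(v_j-N_j)^2,\qquad A_N\ge0.\tag{7}$$

One term is easily identified. The annihilated electron takes with it a flux concentrated within a distance $l_0$. The corresponding integers are given by Eq. (5) with $d\to0$:

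$$N_j^{\rm dir}=m\,\mathrm{sgn}\,j,\tag{8}$$

apart from $O(1)$ central channels. We call this the direct term.

It would be the leading term if the number of CFs in each channel were conserved. However, CF-CF scattering moves fermions between channels, and conserves only their total number and total angular momentum.

Let $\|x\|$ denote the distance from $x$ to the nearest integer. Every term in Eq. (7) satisfies

$$\alpha[N]\ge\sum_j\|v_j\|^2.\tag{9}$$

The conservation laws allow this bound to be reached to within $O(1)$. To see this, take $N_j$ to be the integer nearest to $v_j$. This set and the set (8) are both odd in $j$, so their total numbers differ by at most $O(1)$. The difference can be removed by changing $O(1)$ of the $N_j$ by one, each change costing at most $2$ in the exponent.

The two angular momenta now differ by some integer $M$. This is corrected by moving one CF between two distant channels $J$ and $J+M$. Both have $\|v\|\to0$ as $J\to\infty$, so the cost tends to $2$, however large $M$ is.

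Under assumption 3, the leading exponent is therefore

$$\alpha=\sum_j\|v_j\|^2+O(1).\tag{10}$$

#### 2. Evaluation of the sum

The summand has bounded variation, so replacing the sum by an integral introduces an error $O(1)$. The corrections to Eq. (5) also contribute $O(1)$, since $\|v_j\|=O(k_fd/|j|)$ at large $|j|$.

Put $j=k_fd\cot\theta$, so that $v_j=m-\phi\theta/\pi$. Since $m$ is an integer,

$$\alpha=2k_fd\int_0^{\pi/2}\frac{\|\phi\theta/\pi\|^2}{\sin^2\theta}\,d\theta+O(1).\tag{11}$$

We now use the Fourier series of $\|x\|^2$ and Fejér's integral:

$$\|x\|^2=\frac2{\pi^2}\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k^2}\sin^2\pi kx,\qquad \int_0^{\pi/2}\frac{\sin^2k\phi\theta}{\sin^2\theta}\,d\theta=\frac{\pi k\phi}2 .$$

The partial sums of the series are uniformly bounded, and vanish with their first derivatives at $x=0$. Their second derivatives are bounded by $4/|\cos\pi x|$. They are therefore uniformly $O(x^2)$, and dominated convergence permits integration term by term. The result is

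$$\alpha=\frac{2\phi k_fd}{\pi}\sum_{k=1}^\infty\frac{(-1)^{k-1}}k+O(1)=\frac{2\ln2}\pi\,\phi\,k_fd+O(1).\tag{12}$$

With $\phi k_f=2\sqrt m/l_0$, this is Eq. (1).

For the direct term, $\|\phi\theta/\pi\|$ in Eq. (11) is replaced by $\phi\theta/\pi$. Using $\int_0^{\pi/2}\theta^2\,d\theta/\sin^2\theta=\pi\ln2$, we find to leading order

$$\alpha^{\rm dir}=\frac{2\ln2}{\pi}\,\phi^2k_fd=2g\ln2=2m\,\alpha .\tag{13}$$

### C. Gauge Fluctuations and the Lineshape

For $\Lambda\tau\lesssim1$ the flux has not yet relaxed, and its dynamics must be included. We treat it in the RPA, following the tunnelling calculations of Refs. [6–8].

#### 1. The correlation function

The gauge field is proportional to the density and current. In terms of these its Gaussian action is

$$\mathcal S=\frac12\int\frac{d^2q\,d\omega}{(2\pi)^3}\left[\frac{|j_L|^2}{\sigma(q)|\omega|}+(V+u)|n|^2-2Ve^{-qd}\,n\,n_h^*\right],\tag{14}$$

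where $j_L$ is the longitudinal current and $n_h$ is the hole density.

In Eq. (6) an electron and the hole are removed at time $0$ and restored at time $\tau$. These events occur within a distance $O(l_0)$ of one another, which is a single point at the wavelengths of interest. Let $\Theta(t)$ equal $1$ for $0<t<\tau$ and $0$ otherwise. Then

$$n_h(\mathbf q,t)=1-\Theta(t),\qquad n(\mathbf q,t)=-\Theta(t)+\tilde n(\mathbf q,t).$$

The field $\tilde n$ obeys the continuity equation without sources, so $|j_L|^2=\omega^2|\tilde n|^2/q^2$. Its propagator is therefore $\chi$. It couples to a static potential, and to $\Theta(t)$ with strength

$$U(q)=V(q)(1-e^{-qd})+u.$$

We integrate out $\tilde n$. The terms linear in $\tau$ fix $\omega_{th}$, and the remainder gives $C_d=e^{-S_d}$ with

$$S_d=\int\frac{d^2q\,d\omega}{(2\pi)^3}\,U^2\,[\chi(q,0)-\chi(q,i\omega)]\,\frac{1-\cos\omega\tau}{\omega^2}.$$

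At $q\sim1/d$, dropping $u$ causes a relative error $O(\mu)$. The bracket then equals $|\omega|/[V(|\omega|+Dq^2)]$. Setting $z=qd$, we obtain

$$S_d(\tau)=g\,s(\Lambda\tau),\qquad s(t)=\int_0^\infty\frac{dz}{z^2}\,(1-e^{-z})^2\,h(z^2t),\tag{15}$$

$$h(x)=\int_0^\infty dy\,\frac{1-\cos xy}{y(1+y)}=\int_0^\infty dy\,\frac{1-e^{-xy}}{y(1+y^2)}.\tag{16}$$

The second form follows by rotating the contour. The limits are $h\simeq\pi x/2$ for small $x$ and $h\simeq\ln x+\gamma_E$ for large $x$, where $\gamma_E$ is Euler's constant.

#### 2. Relation to tunnelling

The centre of the line involves wave vectors $q\sim1/l_0$, where Eq. (2) fails. The hole does not couple to these modes, so they cancel in the ratio

$$\frac{C_\infty(\tau)}{C_d(\tau)}=\exp\left[-g\int_0^\infty\frac{dz}{z^2}\,(2e^{-z}-e^{-2z})\,h(z^2\Lambda\tau)\right].\tag{17}$$

By Eq. (16), the integral is a positive superposition of terms $1-e^{-\omega\tau}$. The right-hand side is therefore the Laplace transform of a probability distribution $K_d$ on $\varepsilon\ge0$, that of a sum of independent Poisson energy losses. Hence

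$$I_\infty(\varepsilon)=\int_0^\varepsilon d\varepsilon'\,K_d(\varepsilon')\,I_d(\varepsilon-\varepsilon').\tag{18}$$

Within the RPA, the tunnelling spectrum thus determines the emission line with no fitting parameter.

Differentiating Eq. (17) at $\tau=0$ shows that the mean of $K_d$ is $\frac34E_d$. The screening energy of the hole lowers $\omega_{th}$ by

$$\frac12\int\frac{d^2q}{(2\pi)^2}\,Ve^{-2qd}=\frac{E_d}4 .$$

The mean photon energy therefore lies $\frac12E_d$ above its value at $d=\infty$.

#### 3. The high-energy wing

For $\varepsilon\ll e^2/\kappa l_0$ we may use Eq. (15) directly. Since $g\gg1$, the Laplace transform can be inverted at its saddle point. The function $s$ is concave, with $s'(0)=\infty$ and $s'(\infty)=0$, so there is exactly one positive saddle. To leading order in $g$,

$$\ln I_d=-g\,\Phi(\varepsilon/E_d),\qquad \Phi(x)=\max_{t>0}\,[s(t)-\pi xt].\tag{19}$$

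For small $t$, write $(1-e^{-z})^2=1-(2e^{-z}-e^{-2z})$. The first part is integrated exactly using Eq. (16), and in the second we use $h\simeq\pi x/2$. This gives

$$s(t)\simeq\pi^{3/2}\sqrt{t/2}-\tfrac{3\pi}4t.$$

For large $t$ we need the value and the derivative at $b=0$ of

$$\int_0^\infty(1-e^{-z})^2z^{b-2}\,dz=\Gamma(b-1)(2^{1-b}-2).$$

These are $2\ln2$ and $2\ln2\,(1-\gamma_E-\frac12\ln2)$, so that

$$s(t)\simeq2\ln2\,\ln\!\big(\tfrac12e^{2-\gamma_E}t\big).$$

Maximizing in Eq. (19) gives the two limits

$$\Phi(x)\simeq\frac{\pi^2}{8(x+\frac34)}\quad(x\gg1),\qquad \Phi(x)\simeq2\ln2\,\ln\frac{e^{1-\gamma_E}\ln2}{\pi x}\quad(x\ll1).\tag{20}$$

Each limit provides a check. As $d\to\infty$, the first becomes the known pseudogap $e^{-\omega_0/\varepsilon}$, with $\omega_0=\pi\phi^2k_fe^2/8\kappa$ [6,7]. The second is a power law with exponent $2g\ln2$. This agrees with Eq. (13), which was obtained from phase shifts without using the conductivity.

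The agreement also identifies what the RPA omits. It keeps the direct term of Eq. (7), and misses the more slowly decaying terms which take over as $\varepsilon\to0$. We have not calculated the weights $A_N$, and hence not the energy of this last crossover.

### D. Hole Recoil

At zero magnetic field, recoil removes the orthogonality catastrophe in two dimensions [18]. We now examine it for a hole in a Landau level.

Below the frequency $\Lambda$ the cloud moves rigidly with the hole. In linear response it is symmetric about the direction of motion and exerts no transverse force. The commutator $[a,a^\dagger]=1$ is therefore unchanged at leading order.

A CF travelling at angle $\theta$ has impact parameter $y-\mathbf R\cdot\hat{\mathbf n}$, where $\hat{\mathbf n}$ is normal to its velocity. With a suitable origin for $\theta$,

$$\mathbf R\cdot\hat{\mathbf n}=\frac{l_0}{\sqrt2}\,(a^\dagger e^{i\theta}+ae^{-i\theta}),$$

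and $e^{i\theta}$ raises $j$ by one. For unit density of states, the phase shift in channel $j$ is produced by a contact potential $v_j$. Expanding $v(j-k_f\mathbf R\cdot\hat{\mathbf n})$ to first order gives

$$H'=-\sum_j\lambda_j\,(a^\dagger\psi^\dagger_{j+1}\psi_j+{\rm h.c.}),\qquad \lambda_j=\frac{k_fl_0}{\sqrt2}(v_{j+1}-v_j)=\sqrt\phi\,p_j.\tag{21}$$

Here $p_j=(v_{j+1}-v_j)/\phi$ is $O(\mu)$, and $\sum_jp_j=1$.

Equation (21) describes weak scattering by non-commuting operators. We treat it by the scaling method used for the multichannel Kondo problem [19,20], lowering the cut-off to $\Lambda e^{-\xi}$. Two processes renormalize $v_j$ at order $\mu^3$.

In the first, a CF passes virtually through a neighbouring channel. Empty intermediate states contribute $-(\lambda_j^2aa^\dagger+\lambda_{j-1}^2a^\dagger a)\,d\xi$. Occupied ones contribute $(\lambda_j^2a^\dagger a+\lambda_{j-1}^2aa^\dagger)\,d\xi$. The sum is $(\lambda_{j-1}^2-\lambda_j^2)\,d\xi$.

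In the second, the hole emits and reabsorbs a particle-hole pair. This changes any hole operator $O$ at the rate

$$\sum_i\lambda_i^2\left[aOa^\dagger+a^\dagger Oa-\tfrac12\{aa^\dagger+a^\dagger a,O\}\right]=\frac{l_0^2}2\sum_i\lambda_i^2\;\nabla_{\mathbf R}^2O.$$

For $O=v(j-k_f\mathbf R\cdot\hat{\mathbf n})$ this equals $P\,\Delta v_j$, where $P=\sum_ip_i^2$ and $\Delta$ is the second difference in $j$.

Adding the two processes, we obtain flow equations in which the one for $p_j$ has no parameters:

$$\frac{dv_j}{d\xi}=\phi\,(G_j-G_{j-1}),\qquad \frac{dp_j}{d\xi}=\Delta G_j,\qquad G_j=p_j(P-p_j).\tag{22}$$

Further vertices bring additional factors of $\lambda_j$, of $\sum_i\lambda_i^2$ or of a difference in $j$, each of which is $O(\mu)$. An undifferentiated term such as $P\lambda_j^2$ is excluded by the particle-hole transformation $\psi_j\to\psi^\dagger_{-j}$, under which $v_j\to-v_{-j}$. The terms omitted from $dv_j/d\xi$ are thus $O(\mu^4)$.

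The flow is slow. Initially

$$\sum_j|\Delta G_j|=O(\mu^3),\qquad \sum_j|G_j-G_{j-1}|=O(\mu^2).$$

While $\max_j|p_j|=O(\mu)$, the map $p\mapsto G$ has Lipschitz constant $O(\mu)$ in the norm $\sum_j|p_j|$. Gronwall's inequality then gives, for $\xi\lesssim1/\mu$,

$$\sum_j|p_j(\xi)-p_j(0)|=O(\mu^3\xi),\qquad \sum_j|v_j(\xi)-v_j(0)|=O(\mu^2\xi).\tag{23}$$

The exponents (12) and (13) therefore change by only $O(\mu)$.

The second process also shows that the mean-square excursion of the hole is $O(l_0^2\mu\xi)$. The hole stays within $O(l_0)$ of its starting point, and the integral over position in $\mathcal L$ introduces no further power of $\tau$. Equation (7) thus holds for a delocalized hole, with the same leading exponents, throughout the range

$$1\ll\Lambda\tau\lesssim e^{k_fd}.\tag{24}$$

At the end of this range, the term with exponent $\alpha$ has gained a factor $\exp[c(k_fd)^2]$ over the direct term, with $c>0$. It dominates there unless its relative weight is smaller than the inverse of this factor.

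Beyond this range the calculation is inconclusive. Linearizing Eq. (22) gives a local diffusion coefficient $P-2p_j$, which is negative for $|y|<\sqrt3\,d$. This signals a Kondo-like instability at still lower energies, which we have not followed.

## IV. Results at Half Filling

At $\nu=\frac12$ we have $k_f=1/l_0$, and to leading order

$$\alpha=0.88\,\frac d{l_0},\qquad \alpha^{\rm dir}=1.77\,\frac d{l_0}.\tag{25}$$

The leading term differs from the direct one in having $N_j=0$, instead of $\pm1$, for all impact parameters $|y|<d$.

This gives a separate check of Eq. (12). The sum (10) becomes

$$\frac{8k_fd}{\pi^2}\left[\int_0^1\arctan^2z\,dz+\int_1^\infty\mathrm{arccot}^2z\,dz\right].$$

The two integrals equal $\frac\pi4\ln2\pm(\frac{\pi^2}{16}-\mathcal G)$, where $\mathcal G$ is Catalan's constant. Their sum reproduces $\alpha=(4\ln2/\pi)k_fd$.

For the parameters of Ref. [3], $l_0=89$ Å and $\kappa=13$, the Coulomb energy $e^2/\kappa l_0$ is $12.4$ meV. A separation $d=4l_0$ gives $E_d=3.1$ meV, $\Lambda=0.19$ meV and a leading exponent $\alpha=3.5$. The $O(1)$ term need not be negligible at such separations, so the cleanest test of Eq. (1) is the slope of $\alpha$ against $d/l_0$.

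The comparison with mean-field theory at large $d$ is as follows.

**The edge is suppressed.** An enhancement requires an exponent below $1$. Equation (9) excludes this once $d/l_0$ is large enough, independently of assumption 3.

**The linewidth does not measure the CF Fermi energy.** The line tends to the tunnelling spectrum, and the CF mass drops out of Eqs. (1) and (17).

**The trend in the asymmetry survives.** The factor $(1-e^{-qd})^2$ increases with $d$, so a relation of the form (18) connects any two separations. Within the RPA, the fraction of the emission lying within any fixed energy of the threshold therefore increases as $d$ decreases. The weight moves in the direction found in Ref. [3], but the cause is the filling of the pseudogap.

Absorption is described by the adjoint operator. It has the same exponents, with $\varepsilon$ measured upwards from the threshold.

## V. Conclusion

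This paper has calculated the optical threshold of a CF-hole system at $\nu=\frac1{2m}$ for $d\gg l_0$. The dominant CF-hole coupling comes from the flux of the screening cloud, which is absent in mean-field theory. It replaces the Fermi-edge enhancement by a power-law zero with exponent $\alpha\simeq(4\ln2/\pi)\sqrt m\,d/l_0$. The RPA relates the rest of the line to the tunnelling spectrum, but overestimates this exponent by a factor $2m$. The dressing of a mobile hole is governed by Eq. (22), and leaves the exponents intact over the range (24).

Recent wavefunction calculations have questioned the HLR prediction for the long-wavelength structure factor [21]. The RPA lineshape depends on the dynamical response (2), whereas the exponent (1) uses only static screening and flux attachment. The two results therefore test different parts of the theory. The weights $A_N$, the regime $d\lesssim l_0$ and the outcome of the instability in Eq. (22) remain to be determined.
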